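\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\def\qed{\hfill$\square$\smallskip}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\calf{{\cal F}}
\def\calg{{\cal G}}
\def\calh{{\cal H}}
\def\call{{\cal L}}
\def\calu{{\cal U}}

\title{A Short Proof of Existence and Uniqueness for the
Hamilton-Jacobi-Bellman Equation with Dirichlet Boundary-noise
and Boundary-control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Masiero proved that the Hamilton-Jacobi-Bellman equation of a semilinear heat
equation on the halfline, with control and white noise in the Dirichlet datum,
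has a unique mild solution, given by a backward stochastic differential
equation. We give a short proof. Malliavin calculus is replaced by one
integration by parts for a real Gaussian variable, and the differentiability
theory of the forward-backward system by one formula for the increments of the
solution.
\end{abstract}

\section{Introduction}

This paper concerns the controlled heat equation
\begin{equation}\label{heat}
\left\{\begin{array}{l}
\partial_s y(s,\xi)=\partial_\xi^2y(s,\xi)+f(s,y(s,\xi)),
\qquad s\in[t,T],\ \xi>0,\\
y(t,\xi)=x(\xi),\\
y(s,0)=u_s+\dot W_s,
\end{array}\right.
\end{equation}
where $W$ is a real Wiener process and $u$ is the control. The noise is too
rough for $y(s,\cdot)$ to be square integrable \cite{DZ}, but the solution does
live in a weighted space $\calh$ \cite{AB}. Using estimates of Krylov \cite{Kr},
Fabbri and Goldys \cite{FG} turned the linear problem into an evolution equation
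in $\calh$. In their framework (\ref{heat}) becomes
\[
dX_s=AX_s\,ds+F(s,X_s)\,ds+Bu_s\,ds+B\,dW_s,\qquad X_t=x,
\]
with a coefficient $B$ that does not take values in $\calh$. Dynamic programming
then leads to the Hamilton-Jacobi-Bellman equation
\begin{equation}\label{HJB}
\partial_tv(t,x)+\call_t[v(t,\cdot)](x)=-\Psi(t,x,\nabla v(t,x)B),
\qquad v(T,x)=\Phi(x),
\end{equation}
where $\call_t$ is the generator of the uncontrolled process.

The main theorem of Masiero \cite[Theorem 4.1]{Ma} states that (\ref{HJB}) has
exactly one mild solution, namely $v(t,x)=Y^{t,x}_t$, where $(Y,Z)$ solves a
backward stochastic differential equation. Her proof follows the scheme of
Pardoux and Peng \cite{PP92}, carried to Hilbert spaces in \cite{FT} and to
Neumann boundary noise in \cite{DFT}. It has two substantial parts. First,
the processes $X$, $Y$, $Z$ are differentiated in $x$, and further forward and
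backward equations are studied in order to extend the derivatives to singular
directions such as $B$. Second, $X$ is shown by approximation to be Malliavin
differentiable, and a joint quadratic variation is computed with Skorohod
integrals, which gives $Z=\nabla vB$. Both parts rest on results and proofs in
\cite{FT,DFT}.

Our purpose is to replace these two parts by direct arguments.

For the first, we write $v(t,y)-v(t,x)=S(t,x,y)(y-x)$, where $S$ is an explicit
expectation that is continuous up to the diagonal $y=x$. This gives the
existence and the continuity of $\nabla v$ at once. The formula also bounds
$\nabla v(t,x)h$ in terms of the orbit $e^{rA}h$ alone, so the singular
directions are reached by density, with no further equation.

For the second, we compute in two ways the limit of
\begin{equation}\label{quot}
\delta^{-1}\,\E\big[(W_{s+\delta}-W_s)\,v(s+\delta,X_{s+\delta})\,\big|\,\calf_s\big],
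\qquad\delta\downarrow0 .
\end{equation}
The drift $F$ contributes only $O(\delta^{1/2})$ and can be dropped. The state is
then conditionally Gaussian, and it suffices to know that
$\E[N\varphi(N)]=\delta\,\E[\varphi'(N)]$ for a centred normal variable $N$ of
variance $\delta$.

These devices have a history. The linearization of a backward equation followed
by a change of measure is classical, see \cite{EPQ,BH}; it is used in
\cite{HT} and \cite[Section 6]{Ma} to bound derivatives already known to exist.
Deducing differentiability from a continuous slope is the familiar lemma of
Hadamard and Carath\'eodory. The quotient (\ref{quot}) is the usual approximation
of $Z$ in numerical schemes \cite{BT}, where it is also combined with Gaussian
integration by parts \cite{FTW}. Our contribution is the observation that these
tools suffice for (\ref{HJB}), although $B$ is unbounded. The short concluding
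argument in Section 4 is that of \cite{FT,Ma}.

Other ways to avoid Malliavin calculus are known when the noise coefficient is
bounded. One can differentiate a Girsanov perturbation of the forward equation
\cite{Ma08}, see also \cite{ABM}; this calls for one more differentiability
result. One can also use weak Dirichlet processes \cite{FR}; this requires a
gradient with values in $D(A^*)$, which the notion of mild solution does not
provide. Neither method removes the first part of the proof. Fixed point methods
based on partial smoothing \cite{GM,BdF} allow unbounded coefficients, but they
concern linear state equations under a smoothing condition that is not assumed
here.

The plan is the following. Section 2 deals with the forward equation and the limit
of (\ref{quot}). Section 3 contains the formula for $S$. The main theorem is
stated and proved in Section 4. Apart from textbook stochastic calculus, the proof
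quotes only the properties of $A$ and $B$ that give a meaning to the equation, and
the $L^2$ well-posedness of Lipschitz backward equations. The last two sections
are complements, not needed for the main theorem: they recover the
characterization of optimal controls and the result of \cite{Ma} on the
stationary equation.

\section{The forward equation}

We denote by $(\calf_s)$ the augmented filtration of $W$ and by $\|\cdot\|_p$ the
norm of $L^p(\Omega)$. A map $g$ between Hilbert spaces is of class $\calg^1$ if it
is continuous and G\^ateaux differentiable and $(x,h)\mapsto\nabla g(x)h$ is
continuous. We use the Gronwall lemma in the following form: for bounded
measurable $\varphi,\gamma\ge0$ on $[t,T]$,
\begin{equation}\label{gron}
\varphi(s)\le\gamma(s)+C\!\int_t^s\!\varphi(r)\,dr\ \ \forall s
\quad\Longrightarrow\quad
\varphi(s)\le\gamma(s)+Ce^{CT}\!\int_t^T\!\gamma(r)\,dr\ \ \forall s .
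\end{equation}

\subsection{The abstract setting}

Let $\theta\in(0,1)$ and let $\calh$ be the $L^2$ space on $(0,+\infty)$ with
weight $\xi^{1+\theta}$ or $\xi^{1+\theta}\wedge1$. Let $A$ be the Dirichlet
Laplacian. Fix $\lambda>0$ and put $\Lambda=\lambda-A$ and
$D_\lambda(\xi)=e^{-\sqrt\lambda\,\xi}$. By \cite[Proposition 2.1 and Lemma
2.2]{FG}, $A$ generates on $\calh$ a bounded $C_0$ semigroup, which is analytic,
and $D_\lambda\in D(\Lambda^\beta)$ for $0\le\beta<\frac12+\frac\theta4$. We fix
\[
\beta\in\Big(0,\frac12+\frac\theta4\Big),\qquad
\alpha=1-\beta,\qquad b=\Lambda^\beta D_\lambda\in\calh .
\]
Analyticity gives
\begin{equation}\label{anal}
|\Lambda^\alpha e^{sA}|\le Cs^{-\alpha},\qquad 0<s\le T .
\end{equation}
The formal vector $B=\Lambda D_\lambda$ enters through
$e^{sA}B:=\Lambda e^{sA}D_\lambda=\Lambda^\alpha e^{sA}b$. This function of $s$
does not depend on $\beta$, and a choice $\beta>\frac12$ shows that it belongs to
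$L^2(0,T;\calh)$. Hence
\[
W_A(t,s)=\int_t^se^{(s-r)A}B\,dW_r
\]
is a centred Gaussian variable in $\calh$. It is continuous in $(t,s)$ in mean
square, hence in every $L^p(\Omega)$, and we take a predictable version in $s$.

\begin{hypothesis}\label{hypF}
The map $F:[0,T]\times\calh\to\calh$ is measurable, $F(s,\cdot)\in\calg^1$ for
every $s$, and $|F(s,0)|+|\nabla F(s,x)|\le K$ for some constant $K$.
\end{hypothesis}

In \cite{Ma} one has $F(s,x)(\xi)=f(s,x(\xi))$, where $f$ is measurable and has a
bounded derivative in the second variable, continuous in that variable.
Hypothesis \ref{hypF} then holds by dominated convergence, provided $F$ takes
values in $\calh$. This proviso, implicit in \cite{Ma}, amounts to $f(s,0)=0$.

The forward equation is
\begin{equation}\label{fwd}
X_s=e^{(s-t)A}x+\int_t^se^{(s-r)A}F(r,X_r)\,dr+W_A(t,s),\qquad s\in[t,T].
\end{equation}
For $s<t$ we agree that $e^{(s-t)A}=I$ and $\int_t^s=0$, so that $X_s=x$. We write
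$X^{t,x}$ for the solution and set $P_{t,s}[\phi](x)=\E\,\phi(X_s^{t,x})$ for Borel
functions $\phi$ of polynomial growth.

\subsection{Continuity and the Markov property}

The following facts are standard. We include the proof for completeness.

\begin{proposition}\label{propX}
Let $p\ge2$.
\begin{enumerate}
\item For every $\calf_t$-measurable initial value $\zeta\in L^p(\Omega;\calh)$,
equation (\ref{fwd}) has a predictable solution bounded in $L^p$, unique up to
modification, and
\[
\|X_s^{t,\zeta}\|_p\le C(1+\|\zeta\|_p),\qquad
\|X_s^{t,\zeta}-X_s^{t,\zeta'}\|_p\le C\|\zeta-\zeta'\|_p .
\]
\item For every $s\in[0,T]$ the map $(t,x)\mapsto X_s^{t,x}$ is continuous with
values in $L^p$.
\item If $t\le s\le r\le T$, then $X_r^{t,x}=X_r^{s,X_s^{t,x}}$ and
$\E[\phi(X_r^{t,x})|\calf_s]=P_{s,r}[\phi](X_s^{t,x})$ a.s.
\end{enumerate}
\end{proposition}

{\bf Proof.} The right-hand side of (\ref{fwd}) is a contraction for the norm
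$\sup_se^{-\nu s}\|X_s\|_p$ when $\nu$ is large, and the two estimates follow
from (\ref{gron}). If $(t_n,x_n)\to(t,x)$, apply (\ref{gron}) on $[0,T]$ to
$\|X_s^{t_n,x_n}-X_s^{t,x}\|_p$, with
\[
\gamma_n(s)=|e^{(s-t_n)A}x_n-e^{(s-t)A}x|+\|W_A(t_n,s)-W_A(t,s)\|_p
+C(1+|x|)|t_n-t| .
\]
Since $\gamma_n\to0$ pointwise and boundedly, point 2 follows.

The first identity in point 3 is due to uniqueness. If
$\zeta=\sum_i1_{\Omega_i}x_i$ for a finite partition $\Omega_i\in\calf_s$, then
$X^{s,\zeta}=\sum_i1_{\Omega_i}X^{s,x_i}$, and each $X^{s,x_i}$ depends only on the
increments of $W$ after $s$. Thus
$\E[\phi(X_r^{s,\zeta})|\calf_s]=P_{s,r}[\phi](\zeta)$. For bounded Lipschitz
$\phi$ this extends by point 1 to $\zeta=X_s^{t,x}$, and such functions determine
the conditional law. \qed

\subsection{A Gaussian integration by parts}

The next definition lists the regularity required of a mild solution in
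\cite[Definition 4.1]{Ma}.

\begin{definition}\label{defreg}
We call $w:[0,T]\times\calh\to\R$ \emph{regular} if, for some $C,m\ge0$ and
$\kappa\in[0,1)$:
\begin{enumerate}
\item[(i)] $w$ is continuous and $|w(t,x)|\le C(1+|x|)^m$;
\item[(ii)] $w(t,\cdot)$ is G\^ateaux differentiable for $t<T$, and
$\nabla w(t,x)h$ is continuous in $(t,x,h)\in[0,T)\times\calh\times\calh$;
\item[(iii)] for $t<T$ the functional $k\mapsto\nabla w(t,x)\Lambda^\alpha k$
extends from $D(\Lambda^\alpha)$ to an element $[\nabla w\Lambda^\alpha](t,x)$ of
$\calh^*$ of norm at most $C(T-t)^{-\kappa}(1+|x|)^m$, and
$[\nabla w\Lambda^\alpha](t,x)k$ is continuous in
$(t,x,k)\in[0,T)\times\calh\times\calh$.
\end{enumerate}
In this case we put $\nabla^Bw(t,x)=[\nabla w\Lambda^\alpha](t,x)\,b$.
\end{definition}

\begin{proposition}\label{ident}
Let $w$ be regular and $X=X^{t,x}$. Suppose that for every $s\in[t,T]$, almost
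surely,
\begin{equation}\label{decomp}
w(s,X_s)=w(t,x)-\int_t^sg_r\,dr+\int_t^sZ_r\,dW_r,
\end{equation}
where $g,Z$ are predictable and $\int_t^T(\|g_r\|_2+\|Z_r\|_2^2)\,dr<\infty$. Then
$Z_s=\nabla^Bw(s,X_s)$ a.s., for almost every $s\in[t,T]$.
\end{proposition}

{\bf Proof.} Almost every $s\in(t,T)$ is a Lebesgue point of both $g$ and $Z$,
viewed as functions with values in $L^2(\Omega)$. Fix such an $s$. For
$0<\delta\le(T-s)/2$ put
\[
N=W_{s+\delta}-W_s,\qquad
q_\delta=\delta^{-1}\E[N\,w(s+\delta,X_{s+\delta})\,|\,\calf_s].
\]
We compute the limit of $q_\delta$ in $L^1(\Omega)$ in two ways. By
(\ref{decomp}) and the It\^o isometry,
\[
q_\delta=\E\Big[\frac1\delta\int_s^{s+\delta}Z_r\,dr
-N\cdot\frac1\delta\int_s^{s+\delta}g_r\,dr\,\Big|\,\calf_s\Big].
\]
The two averages tend to $Z_s$ and $g_s$ in $L^2$, and $\|N\|_2=\delta^{1/2}$. So
$q_\delta\to Z_s$.

Next let $U=e^{\delta A}X_s+W_A(s,s+\delta)$. For every $p$ we have $U\to X_s$ in
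$L^p$ and
\[
\|X_{s+\delta}-U\|_p
=\Big\|\int_s^{s+\delta}e^{(s+\delta-r)A}F(r,X_r)\,dr\Big\|_p=O(\delta).
\]
The gradient $\nabla w=[\nabla w\Lambda^\alpha]\Lambda^{-\alpha}$ has polynomial
growth, uniformly for times away from $T$. Hence
$\|w(s+\delta,X_{s+\delta})-w(s+\delta,U)\|_2=O(\delta)$, and replacing
$X_{s+\delta}$ by $U$ changes $q_\delta$ by $O(\delta^{1/2})$ in $L^1$.

Since $\Lambda^\alpha$ is closed,
\begin{equation}\label{hdelta}
h_\delta:=\frac1\delta\int_0^\delta e^{rA}B\,dr=\Lambda^\alpha b_\delta,
\qquad\mbox{where}\quad
b_\delta=\frac1\delta\int_0^\delta e^{rA}b\,dr\to b\ \mbox{ in }\calh .
\end{equation}
The variables $R=W_A(s,s+\delta)-Nh_\delta$ and $N$ are jointly Gaussian,
uncorrelated, and jointly independent of $\calf_s$. So $N$ is independent of
$\calf_s\vee\sigma(R)$. Condition on this $\sigma$-field and apply
$\E[N\varphi(N)]=\delta\,\E[\varphi'(N)]$ to
$\varphi(\tau)=w(s+\delta,e^{\delta A}X_s+R+\tau h_\delta)$, a $C^1$ function whose
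derivative has polynomial growth. We obtain
\[
\delta^{-1}\E[N\,w(s+\delta,U)\,|\,\calf_s]
=\E\big[[\nabla w\Lambda^\alpha](s+\delta,U)\,b_\delta\,\big|\,\calf_s\big].
\]
By (iii), the variable inside the last expectation is bounded in $L^2$ and tends
to $\nabla^Bw(s,X_s)$ in probability, hence in $L^1$. Therefore
$q_\delta\to\nabla^Bw(s,X_s)$. \qed

\section{The backward stochastic differential equation}

Given $(t,x)$, the backward equation for $(Y,Z)=(Y^{t,x},Z^{t,x})$ is
\begin{equation}\label{bsde}
Y_s=\Phi(X_T^{t,x})+\int_s^T\Psi(r,X_r^{t,x},Z_r)\,dr-\int_s^TZ_r\,dW_r,
\qquad s\in[0,T].
\end{equation}

\begin{hypothesis}\label{hypP}
The function $\Phi:\calh\to\R$ is of class $\calg^1$, and
$\Psi:[0,T]\times\calh\times\R\to\R$ is measurable. For almost every $s$ we have
$\Psi(s,\cdot,\cdot)\in\calg^1$ and
\[
|\Psi(s,0,0)|+|\nabla_z\Psi(s,x,z)|\le K,\qquad
|\nabla\Phi(x)|+|\nabla_x\Psi(s,x,z)|\le K(1+|x|).
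\]
\end{hypothesis}

This is Hypothesis 3.1 of \cite{Ma}, with the Lipschitz conditions written as
bounds on the gradients. We set $\Psi=0$ at the exceptional times, which changes
no integral.

We recall the basic theorem on backward equations, see \cite{PP90} and
\cite[Section 2]{EPQ}. Let $\eta\in L^2(\calf_T)$. Let $\psi(s,z)$ be predictable
and $K$-Lipschitz in $z$, with $\E\int_0^T\psi(s,0)^2ds<\infty$. Then the equation
$Y_s=\eta+\int_s^T\psi(r,Z_r)dr-\int_s^TZ_rdW_r$ has a unique predictable solution
with $Y$ continuous and $\E\sup_sY_s^2+\E\int_0^TZ_s^2ds<\infty$. For two sets of
data,
\begin{multline}\label{stab}
\E\sup_s|Y_s-Y'_s|^2+\E\int_0^T|Z_s-Z'_s|^2ds\\
\le C\,\E\Big[|\eta-\eta'|^2+\int_0^T|\psi(s,Z_s)-\psi'(s,Z_s)|^2ds\Big],
\end{multline}
with $C=C(K,T)$. The same holds on every interval $[t,T]$. In particular
(\ref{bsde}) is uniquely solvable.

\begin{proposition}\label{propY}
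Assume Hypotheses \ref{hypF} and \ref{hypP}. The function $v(t,x)=Y_t^{t,x}$ is
deterministic and continuous, and $|v(t,x)|\le C(1+|x|)^2$. The map
$(t,x)\mapsto Z^{t,x}$ is continuous with values in $L^2(\Omega\times[0,T])$. For
$s\in[t,T]$ we have $Y_s^{t,x}=v(s,X_s^{t,x})$ a.s.
\end{proposition}

{\bf Proof.} On $[t,T]$ the equation can be solved in the filtration of the
increments of $W$ after $t$, so $Y_t^{t,x}$ is constant. Comparison with zero data
in (\ref{stab}) gives the bound on $v$. For data built from two forward processes
$X,X'$, the right-hand side of (\ref{stab}) is at most
\[
C\sup_s\big(1+\|X_s\|_4+\|X'_s\|_4\big)^2
\Big(\|X_T-X'_T\|_4^2+\int_0^T\|X_s-X'_s\|_4^2\,ds\Big).
\]
By Proposition \ref{propX}, the pair $(Y^{t,x},Z^{t,x})$ is therefore continuous
in $(t,x)$ for the norm in (\ref{stab}). As $Y$ has continuous paths, $v$ is
continuous.

Let $Y^{s,\zeta}$ be the solution on $[s,T]$ associated with $X^{s,\zeta}$. If
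$\zeta$ is $\calf_s$-measurable and takes finitely many values, uniqueness gives
$Y_s^{s,\zeta}=v(s,\zeta)$. By the preceding estimate on $[s,T]$, this extends to
all $\zeta\in L^4(\calf_s;\calh)$. Take $\zeta=X_s^{t,x}$ and use point 3 of
Proposition \ref{propX}. \qed

All the differentiability properties of $v$ come from the next statement.

\begin{proposition}\label{slope}
There is a map $S:[0,T]\times\calh\times\calh\to\calh^*$ such that
\begin{gather}
v(t,y)-v(t,x)=S(t,x,y)(y-x),\label{S1}\\
|S(t,x,y)h|\le C(1+|x|+|y|)
\Big(|e^{(T-t)A}h|+\int_t^T|e^{(r-t)A}h|\,dr\Big),\label{S2}
\end{gather}
and $(t,x,y)\mapsto S(t,x,y)h$ is continuous for every $h\in\calh$.
\end{proposition}

{\bf Proof.} {\em Step 1: the formula.} Let $(X,Y,Z)$ and $(X',Y',Z')$ be the
solutions starting from $(t,x)$ and $(t,y)$. Put $X^\tau=X+\tau(X'-X)$ and
$Z^\tau=Z+\tau(Z'-Z)$. Define, as strong integrals,
\begin{align*}
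\bar F_s&=\int_0^1\nabla F(s,X_s^\tau)\,d\tau,&
\bar\Phi&=\int_0^1\nabla\Phi(X_T^\tau)\,d\tau,\\
\bar\Psi_s&=\int_0^1\nabla_x\Psi(s,X_s^\tau,Z_s^\tau)\,d\tau,&
a_s&=\int_0^1\nabla_z\Psi(s,X_s^\tau,Z_s^\tau)\,d\tau,
\end{align*}
and let $\rho=\exp(\int_t^Ta_sdW_s-\frac12\int_t^Ta_s^2ds)$. Then
\begin{equation}\label{bounds}
|\bar F_s|,\ |a_s|\le K,\qquad \|\rho\|_4\le C,\qquad
\|\bar\Phi\|_4+\|\bar\Psi_s\|_4\le C(1+|x|+|y|).
\end{equation}
For each $\omega$, solve by iteration the linear equation
\begin{equation}\label{V}
V_sh=e^{(s-t)A}h+\int_t^se^{(s-r)A}\bar F_rV_rh\,dr .
\end{equation}
By (\ref{gron}), for $s\in[t,T]$,
\begin{equation}\label{Vbound}
|V_sh|\le|e^{(s-t)A}h|+C\int_t^T|e^{(r-t)A}h|\,dr\le C|h| .
\end{equation}
We define
\begin{equation}\label{defS}
S(t,x,y)h=\E\Big[\rho\Big(\bar\Phi\,V_Th+\int_t^T\bar\Psi_s\,V_sh\,ds\Big)\Big].
\end{equation}
Estimate (\ref{S2}) is immediate from (\ref{bounds}) and (\ref{Vbound}).

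The noise cancels in $X'-X$, which thus solves (\ref{V}) with $h=y-x$. So
$X'_s-X_s=V_s(y-x)$. Subtracting the two backward equations gives
\begin{multline*}
v(t,y)-v(t,x)=\bar\Phi\,V_T(y-x)+\int_t^T\bar\Psi_sV_s(y-x)\,ds\\
-\int_t^T(Z'_s-Z_s)(dW_s-a_s\,ds).
\end{multline*}
By the Girsanov theorem, the last term is a stochastic integral with respect to a
Wiener process under $\Q=\rho\,\P$. Its $\Q$-mean is zero, because
$\E[\rho\,(\int_t^T|Z'_s-Z_s|^2ds)^{1/2}]<\infty$ by the Cauchy-Schwarz inequality.
Taking the $\Q$-expectation proves (\ref{S1}).

{\em Step 2: continuity.} Let $(t_n,x_n,y_n)\to(t,x,y)$, and mark the
corresponding objects with $n$. By Propositions \ref{propX} and \ref{propY}, the
two forward processes converge in probability at every time, and the two processes
$Z$ converge in measure on $\Omega\times[0,T]$. For fixed $s$, each averaged
gradient applied to a vector is a continuous function of that vector and of the
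endpoints of the segment. It therefore preserves these modes of convergence.

In particular $1_{[t_n,T]}a^n\to1_{[t,T]}a$ boundedly in measure, hence in $L^2$,
and so $\rho^n\to\rho$ in probability. Next apply (\ref{gron}) on $[0,T]$ to
$\E|V_s^nh-V_sh|$, with
\[
\gamma_n(s)=|e^{(s-t_n)A}h-e^{(s-t)A}h|+C|t_n-t|\,|h|
+C\,\E\int_0^T|(\bar F_r^n-\bar F_r)V_rh|\,dr .
\]
Since $\gamma_n\to0$ pointwise and boundedly, $V_s^nh\to V_sh$ in $L^1$ for every
$s$. Thus $\rho^n\bar\Phi^nV_T^nh$ and $1_{[t_n,T]}(s)\rho^n\bar\Psi_s^nV_s^nh$
converge in measure, on $\Omega$ and $\Omega\times[0,T]$ respectively, to the
integrands in (\ref{defS}). They are bounded in $L^2$ by (\ref{bounds}) and
(\ref{Vbound}), so their integrals converge. \qed

\begin{corollary}\label{correg}
The function $v$ is regular, with
\begin{equation}\label{grad}
|[\nabla v\Lambda^\alpha](t,x)|\le C(T-t)^{-\alpha}(1+|x|).
\end{equation}
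Moreover $Z_s^{t,x}=\nabla^Bv(s,X_s^{t,x})$ a.s., for almost every $s\in[t,T]$.
\end{corollary}

{\bf Proof.} As $\varepsilon\to0$,
\[
\frac{v(t,x+\varepsilon h)-v(t,x)}{\varepsilon}=S(t,x,x+\varepsilon h)h
\longrightarrow S(t,x,x)h .
\]
Hence $\nabla v(t,x)=S(t,x,x)$ exists, and $\nabla v(t,x)h$ is continuous in
$(t,x)$ for each $h$. For $k\in D(\Lambda^\alpha)$ take $h=\Lambda^\alpha k$ in
(\ref{S2}). Since $\alpha<1$, estimate (\ref{anal}) gives
$|\nabla v(t,x)\Lambda^\alpha k|\le C(T-t)^{-\alpha}(1+|x|)|k|$. So the extension
exists and satisfies (\ref{grad}).

If a locally bounded family of functionals is continuous in its parameter on each
vector of a dense set, then it is jointly continuous in the parameter and the
vector. This applies to $\nabla v$, and to $[\nabla v\Lambda^\alpha]$ with the dense
set $D(\Lambda^\alpha)$. Thus $v$ is regular. The last assertion follows from
Propositions \ref{propY} and \ref{ident}, with
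$g_r=\Psi(r,X_r^{t,x},Z_r^{t,x})$. \qed

\section{The Hamilton-Jacobi-Bellman equation}

We can now turn to equation (\ref{HJB}), with the notion of solution used in
\cite{Ma}.

\begin{definition}
A \emph{mild solution} of (\ref{HJB}) is a regular function $w$ such that, for all
$t\in[0,T]$ and $x\in\calh$,
\begin{equation}\label{mild}
w(t,x)=P_{t,T}[\Phi](x)
+\int_t^TP_{t,s}\big[\Psi(s,\cdot,\nabla^Bw(s,\cdot))\big](x)\,ds .
\end{equation}
\end{definition}

\begin{theorem}\label{main}
Let Hypotheses \ref{hypF} and \ref{hypP} hold, and let
$0<\beta<\frac12+\frac\theta4$. Then (\ref{HJB}) has exactly one mild solution. It
is the function $v(t,x)=Y_t^{t,x}$ defined by (\ref{fwd}) and (\ref{bsde}).
\end{theorem}

{\bf Proof.} {\em Existence.} By Corollary \ref{correg}, $v$ is regular and
$Z_r^{t,x}=\nabla^Bv(r,X_r^{t,x})$. Taking expectations in (\ref{bsde}) at $s=t$
gives (\ref{mild}).

{\em Uniqueness.} Let $w$ be a mild solution. Fix $(t,x)$ and put $X=X^{t,x}$,
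\[
g_r=\Psi(r,X_r,\nabla^Bw(r,X_r)),\qquad \eta=\Phi(X_T)+\int_t^Tg_r\,dr .
\]
By (iii), $\|g_r\|_2=O((T-r)^{-\kappa})$ is integrable, so $\eta\in L^2$. Evaluate
(\ref{mild}) at $(s,X_s)$, then use the Markov property and the martingale
representation theorem. This gives a square integrable predictable $\widetilde Z$
with
\[
w(s,X_s)=\E[\eta|\calf_s]-\int_t^sg_r\,dr
=w(t,x)-\int_t^sg_r\,dr+\int_t^s\widetilde Z_r\,dW_r=:\widetilde Y_s .
\]
Proposition \ref{ident} yields $\widetilde Z_r=\nabla^Bw(r,X_r)$, so
$g_r=\Psi(r,X_r,\widetilde Z_r)$. Since $\widetilde Y_T=\Phi(X_T)$ and
$\E\sup_s\widetilde Y_s^2<\infty$, the pair $(\widetilde Y,\widetilde Z)$ is the
solution of (\ref{bsde}) on $[t,T]$. Hence $w(t,x)=Y_t^{t,x}$. \qed

\begin{remark}{\em
In the arXiv version of \cite{Ma} the definition of mild solution is printed with
$\beta\in[0,\frac12)$, while the regularity proved there requires
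$1-\beta<\frac12$. Theorem \ref{main} covers both readings, except for $\beta=0$,
where the statement is false. Indeed, take $F=0$, $\Psi=0$ and
$\Phi(x)=\int_1^2\chi x\,d\xi$ with $\chi\in L^\infty(1,2)$. Condition (iii) with
$\alpha=1$ would give $|\Phi\circ(e^{sA}-I)|=O(s^{1-\kappa})$ for each $\chi$. The
uniform boundedness principle would then give
$|\Phi\circ(e^{sA}-I)|\le C|\chi|_\infty/|\log s|$ for small $s$. This fails for
$\chi=\sin n\xi$, $x=1_{[1,2]}\chi$ and $n\to\infty$, since $\Phi(e^{sA}x)\to0$
while $\Phi(x)\to\frac12$.}
\end{remark}

\section{Synthesis of the optimal control}

The characterization of optimal controls in \cite[Theorem 5.5]{Ma} now follows by
the usual argument of \cite{FT}. Let $\calu\subset\R$ be bounded and let $L$ be
measurable, with $|L(s,x,u)|\le C(1+|x|)^2$. For a predictable $\calu$-valued
control $u$, let $X^u$ solve (\ref{fwd}) with $dW_r+u_r\,dr$ in place of $dW_r$. Set
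\begin{gather*}
J(t,x,u)=\E\int_t^TL(s,X_s^u,u_s)\,ds+\E\,\Phi(X_T^u),\\
\Psi(s,x,z)=\inf_{u\in\calu}\{zu+L(s,x,u)\}.
\end{gather*}

\begin{corollary}
Let Hypotheses \ref{hypF} and \ref{hypP} hold, and put
$Z_s^u=\nabla^Bv(s,X_s^u)$. Then $J(t,x,u)\ge v(t,x)$. Equality holds exactly when
$u_s$ attains the infimum defining $\Psi(s,X_s^u,Z_s^u)$ for almost every
$(\omega,s)$.
\end{corollary}

{\bf Proof.} Under an equivalent probability, $W+\int_t^\cdot u_r\,dr$ is a Wiener
process, and $X^u$ is the solution of (\ref{fwd}) driven by it. By Theorem
\ref{main}, $v$ does not depend on the choice of the Wiener process. So
(\ref{bsde}) and Corollary \ref{correg} give
\[
\Phi(X_T^u)=v(t,x)-\int_t^T\Psi(s,X_s^u,Z_s^u)\,ds+\int_t^TZ_s^u\,(dW_s+u_s\,ds).
\]
By (\ref{hdelta}), $\nabla^Bv=\lim_{\delta\to0}\nabla v\,h_\delta$ does not depend
on $\beta$, so we may use (\ref{grad}) with $\alpha<\frac12$. The moments of $X^u$
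under $\P$ are bounded, by (\ref{gron}). Hence $Z^u$ is square integrable under
$\P$, and
\[
J(t,x,u)-v(t,x)
=\E\int_t^T\big(Z_s^uu_s+L(s,X_s^u,u_s)-\Psi(s,X_s^u,Z_s^u)\big)\,ds .
\]
The integrand is nonnegative. \qed

\section{The stationary Hamilton-Jacobi-Bellman equation}

The same two arguments also give \cite[Theorem 7.1]{Ma}.

\begin{hypothesis}\label{hypinf}
The maps $F$ and $\Psi$ do not depend on time, they satisfy Hypotheses \ref{hypF}
and \ref{hypP}, and $|\Psi(x,0)|+|\nabla_x\Psi(x,z)|\le K$. Moreover $\mu>0$ and
$M>c:=\sup_{s\ge0}|e^{sA}|\cdot\sup_x|\nabla F(x)|$.
\end{hypothesis}

In (\ref{fwd}) we replace the semigroup $e^{sA}$ by $e^{-Ms}e^{sA}$, keeping
$\Lambda$ and $b$, and we write $X^x=X^{0,x}$. The proofs of Sections 2--4 are
unchanged on bounded intervals. A mild solution of
$\call v=\mu v-\Psi(x,\nabla vB)$ is a regular function $w$, independent of time,
such that $[\nabla w\Lambda^\alpha]$ is bounded and, for every $T>0$,
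\begin{equation}\label{mildinf}
w(x)=e^{-\mu T}P_{0,T}[w](x)
+\int_0^Te^{-\mu s}P_{0,s}[\Psi(\cdot,\nabla^Bw)](x)\,ds .
\end{equation}
We use one more known result \cite{BH,HT}. The equation
\[
dY_s=(\mu Y_s-\Psi(X_s^x,Z_s))\,ds+Z_s\,dW_s,\qquad s\ge0,
\]
has a unique solution $(Y^x,Z^x)$ with $Y^x$ continuous and bounded and $Z^x$
square integrable on bounded intervals. One has $|Y^x|\le K/\mu$. If $Y^{n,x}$ is
the solution on $[0,n]$ with final value $0$, then
$|Y_s^x-Y_s^{n,x}|\le K\mu^{-1}e^{-\mu(n-s)}$.

\begin{theorem}
Under Hypothesis \ref{hypinf}, the function $v(x)=Y_0^x$ is the only mild solution
of the stationary equation.
\end{theorem}

{\bf Proof.} {\em Existence.} The pair $e^{-\mu s}(Y_s,Z_s)$ solves a backward
equation with generator $\widehat\Psi(s,x,z)=e^{-\mu s}\Psi(x,e^{\mu s}z)$, which
satisfies Hypothesis \ref{hypP}. By Proposition \ref{propY} and time homogeneity,
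$v_n(x)=Y_0^{n,x}$ is continuous and $Y_s^{n,x}=v_{n-s}(X_s^x)$. Letting
$n\to\infty$, we see that $v$ is bounded and continuous and that
$Y_s^x=v(X_s^x)$. By (\ref{stab}), $x\mapsto Z^x$ is then continuous in each
$L^2(\Omega\times[0,T])$.

Define $V$, $\bar\Psi$, $a$ as in Proposition \ref{slope}, and let $\rho_s$ be the
Girsanov density on $[0,s]$. The computation of Step 1 gives
\[
v(y)-v(x)=e^{-\mu T}\E[\rho_T(Y_T^y-Y_T^x)]
+\int_0^Te^{-\mu s}\,\E[\rho_s\bar\Psi_sV_s(y-x)]\,ds .
\]
Since $M>c$, the Gronwall lemma applied to $e^{Ms}|V_sh|$ yields
\[
|V_sh|\le|e^{sA}h|+c\int_0^\infty e^{-Mr}|e^{rA}h|\,dr\le C|h|,\qquad s\ge0 .
\]
Also $|\bar\Psi_s|\le K$ and $\E\rho_s=1$. Letting $T\to\infty$ we get
$v(y)-v(x)=S(x,y)(y-x)$, where
\[
S(x,y)h=\int_0^\infty e^{-\mu s}\,\E[\rho_s\bar\Psi_sV_sh]\,ds .
\]
This is continuous in $(x,y)$, because Step 2 applies to the integral over $[0,T]$
and the tail is at most $Ce^{-\mu T}|h|$. From
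$|\Lambda^\alpha e^{sA}|\le C(1+s^{-\alpha})$, $s>0$, we obtain
$|S(x,y)\Lambda^\alpha k|\le C|k|$. The proof of Corollary \ref{correg} now shows
that $v$ is regular, with $[\nabla v\Lambda^\alpha]$ bounded. Proposition
\ref{ident}, applied to $e^{-\mu s}v(x)$, gives $Z_s^x=\nabla^Bv(X_s^x)$. Taking
expectations in the discounted equation gives (\ref{mildinf}).

{\em Uniqueness.} A mild solution $w$ is Lipschitz. On each $[0,T]$ the function
$e^{-\mu s}w(x)$ is a mild solution of (\ref{HJB}) with data $\widehat\Psi$ and
$e^{-\mu T}w$, and likewise for $v$. By Theorem \ref{main}, $w(x)$ and $v(x)$ are
the initial values of two backward equations with the same generator. Linearizing
in $z$ as in Step 1, we find
\[
w(x)-v(x)=e^{-\mu T}\,\E^\Q[(w-v)(X_T^x)],
\]
where $W-\int_0^\cdot a_s\,ds$ is a $\Q$-Wiener process and $|a|\le K$. The
function $e^{-Ms}|e^{sA}B|$ lies in $L^1\cap L^2(0,\infty)$. So the forward equation
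shows that the finite number $m_T=\sup_{s\le T}\E^\Q|X_s^x|$ satisfies
$m_T\le C(1+|x|)+(c/M)\,m_T$, with $C$ independent of $T$. Thus $m_T$ is bounded in
$T$, and letting $T\to\infty$ gives $w(x)=v(x)$. \qed

\end{document}
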